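\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand\PP{\mathbb P}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\OO{\mathcal O}
\newcommand\one{\mathbf 1}
\newcommand\tO{\widetilde O(1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{thm}

\title[Horikawa varieties with singular canonical image]
{On the Geometric Genus of Horikawa Varieties with Singular Canonical Image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Horikawa variety is a minimal $n$-fold of general type with generically
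finite canonical map and $K^n=2(p_g-n)$. Bangere, Chen and Gallego stated that
$p_g\le n+4$ whenever the canonical image is singular. We show that this fails
for every $n\ge3$, and we find the true size of the optimal bound: it is
asymptotic to $\frac23(2n+1)^{n-1}$, and it is smaller than this number for
large $n$. We also give an explicit bound in every dimension, and the exact
bound when the singular locus of the image has codimension at most $3$. For
threefolds the exact bound is $35$, and a smooth threefold attains it. The
explicit bound extends to hyperelliptic subcanonical polarized varieties.
\end{abstract}

\maketitle

\section{Introduction}

The minimal surfaces of general type with $K^2=2p_g-4$ were classified by
Horikawa \cite{Horikawa}. Their canonical map has degree $2$ onto a surface of
minimal degree, and that surface can be a cone only if $p_g\le6$. In this
article we determine what becomes of this last bound in higher dimension.

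By the work of Fujita and Kobayashi (see \cite[Theorem 2.4]{Kobayashi}), a
minimal $n$-fold with generically finite canonical map has $K^n\ge2(p_g-n)$.
Bangere, Chen and Gallego \cite{BCG} gave the extremal case the following name.

\begin{definition}
A Horikawa variety is a projective variety $X$ of dimension $n\ge2$, with
canonical singularities and $K_X$ nef, whose canonical map is generically
finite and which satisfies $K_X^n=2(p_g(X)-n)$. We denote by $P_n$ the supremum
of $p_g(X)$ over the $n$-dimensional Horikawa varieties whose canonical image
is singular.
\end{definition}

For such an $X$ the divisor $K_X$ is Cartier and $|K_X|$ defines a morphism of
degree $2$ onto a variety $Y$ of minimal degree
\cite[Propositions 2.2, 2.5]{Kobayashi}. Theorem 2.7 of \cite{BCG} asserts that
$P_n\le n+4$. (We follow the numbering of the arXiv version; the assertion is
also made in the abstract of the published one.)

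\medskip

In Section 2 we characterize the singular scrolls that occur as $Y$
(see Proposition~\ref{criterion}). We deduce that $n+4$ is the optimal bound
if $\operatorname{Sing}Y$ has codimension $2$, whereas in codimension $3$ the
optimal bound is $35$ for $n=3$ and $9n+4$ for $n\ge4$
(see Theorem~\ref{codim}). So the assertion of \cite{BCG} is false for every
$n\ge3$. We locate the gap in its proof in Remark~\ref{gap}. Because of this
gap, even the finiteness of $P_n$ needs a new argument.

\medskip

Sections 3 and 4 contain our main results. In Section 3 we prove
(see Theorems~\ref{explicit} and~\ref{upper})
\begin{align*}
P_n&<n+2+\tfrac23(2n+2)^{n-1}&&\text{for all } n\ge2,\\
P_n&\le\tfrac23(2n+1)^{n-1}\Big(1-\frac{\log n}{500\,n}\Big)
&&\text{for all large } n.
\end{align*}
In Section 4 we construct Horikawa varieties, in every large dimension, that
match the second bound to first order. Thus (see Theorem~\ref{asymptotic})
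\[
\lim_{n\to\infty}\frac{P_n}{(2n+1)^{n-1}}=\frac23 .
\]
We do not determine the exact value of $P_n$ for $n\ge4$. In Section 5 we
correct the corresponding assertion of \cite{BCG} for hyperelliptic
subcanonical polarized varieties.

\medskip

Smooth double covers of varieties of minimal degree were studied by Fujita
\cite{Fujita}. Our reduction to a klt condition on the branch divisor in a
projective bundle is the method by which Przyjalkowski, Cheltsov and Shramov
\cite{PCS} classified hyperelliptic Fano threefolds. We make the condition
combinatorial by means of Howald's theorem \cite{Howald}. Threefolds with
$K^3=2p_g-6$ are the subject of Supino's article \cite{Supino}; we have not
been able to compare its results with the case $n=3$ of Theorem~\ref{codim}.
The problem behind Sections 3 and 4 is to find how flat a lattice simplex with
a prescribed vertex can be inside a dilated standard simplex. Flat lattice
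simplices in a cube were studied by Alon and V\~u \cite{AV} and by Deza, Onn,
Pokutta and Pournin \cite{DOPP}, and estimating flatness by determinants is
standard in that subject. We do not use their results.

\section{Singular canonical images of Horikawa varieties}

\begin{convention}
The ground field is $\mathbb C$. Logarithms are natural. Asymptotic notation
refers to $n\to\infty$, with absolute implied constants.
\end{convention}

\begin{notation}
\begin{enumerate}
\item We put $N=n-1$, $E=n+1$, $D=2n+2$ and $q=2n+1$.
\item If $X$ is a Horikawa variety, $Y$ is its canonical image and
$d=p_g(X)-n$ is the degree of $Y$. The Stein factorization of $X\to Y$ is the
canonical model $\overline X$, with its finite double cover
$\phi\colon\overline X\to Y$.
\item For integers $a_0=0$ and $a_1,\dots,a_N\ge0$, let
$\FF=\PP(\bigoplus_{i=0}^N\OO_{\PP^1}(a_i))$, with tautological class $H$,
fiber $F$ and fiber coordinates $x_i\in H^0(H-a_iF)$. The image of $\FF$ under
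$|H|$ is the scroll $S(0,a_1,\dots,a_N)$, of degree $d=\sum a_i$.
\item The degree of $m=(m_0,\dots,m_N)\in\ZZ^n$ is $\sum m_i$. We call $m$, or
the monomial $x^m$, \emph{admissible} if $m\ge0$, $\deg m=D$ and
$\sum a_im_i\ge2d-4$.
\end{enumerate}
\end{notation}

A singular variety of minimal degree is a quadric, a cone over the Veronese
surface, or a scroll $S(0,a_1,\dots,a_N)$ (see \cite{EH}). In the first two
cases $d\le4$. In the last, the codimension of the singular locus is one more
than the number of positive $a_i$.

\begin{prop}\label{criterion}
A scroll $S(0,a_1,\dots,a_N)$ of degree $d\ge3$ is the canonical image of a
Horikawa variety if and only if there are real numbers $\lambda_m\ge0$, indexed
by the admissible vectors, such that
\begin{equation}\label{LP}
\sum_m\lambda_mm_i\le1\quad(1\le i\le N)
\qquad\text{and}\qquad\sum_m\lambda_m>\frac12 .
\end{equation}
\end{prop}

\begin{proof}
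Since $K_\FF=-nH+(d-2)F$, we have $2H-2K_\FF=DH-(2d-4)F$. We show that both
conditions are equivalent to the existence of $B\in|2H-2K_\FF|$ with
$(\FF,\frac12B)$ klt.

\smallskip
\textit{Step 1:} Suppose the scroll is the canonical image $Y$ of $X$, and let
$B_Y$ be the branch divisor of $\phi$. Then
$K_{\overline X}=\phi^*(K_Y+\frac12B_Y)$. Pushing forward, we see that
$2K_Y+B_Y$ is a Cartier divisor in the class of $\OO_Y(2)$. The pair
$(Y,\frac12B_Y)$ is klt, because a pair and its crepant pullback under a finite
morphism are klt simultaneously \cite[Proposition 5.20]{KM}. Let
$f\colon\FF\to Y$ be the natural map and define an integral divisor $B$ by
$2K_\FF+B=f^*(2K_Y+B_Y)$. We need only check that $B$ is effective. The map $f$
is small unless exactly one $a_i$ is positive. In that case it has one
exceptional divisor, of class $H-dF$, which is covered by curves $C$ with
$H\cdot C=0$ and $F\cdot C=1$. Both this divisor and $B$ have negative degree
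on $C$, so its coefficient in $B$ is positive.

Conversely, given $B$, let $\pi\colon X\to\FF$ be the double cover branched
along $B$. It is Gorenstein and klt, hence canonical, and $K_X=\pi^*H$. Also
$H^0(K_X)=H^0(H)\oplus H^0(K_\FF)=H^0(H)$. So $K_X^n=2d$, $p_g(X)=n+d$, and $X$
is a Horikawa variety with the required canonical image.

\smallskip
\textit{Step 2:} The sections of $DH-(2d-4)F$ are the sums $\sum f_mx^m$, where
$m$ is admissible and $f_m$ is a binary form of degree $\sum a_im_i-2d+4$.
Thus the base ideal $\mathfrak b$ is generated by the admissible monomials.
The multiplier ideal $\mathcal J(\frac12B)$ is contained in
$\mathcal J(\mathfrak b^{1/2})$, with equality for general $B$
\cite[Proposition 9.2.26]{PAG}. So $B$ exists if and only if
$\mathcal J(\mathfrak b^{1/2})$ is trivial.

This ideal is invariant under the automorphisms $x_0\mapsto x_0+f_ix_i$, where
$f_i$ is a binary form of degree $a_i$, and these move any point into
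$\{x_0\ne0\}$. There $\mathfrak b$ is a monomial ideal in $x_1,\dots,x_N$. By
Howald's theorem \cite{Howald}, $\mathcal J(\mathfrak b^{1/2})$ is trivial if
and only if $(2,\dots,2)$ is interior to the Newton polyhedron of
$\mathfrak b$. This is condition \eqref{LP}.
\end{proof}

\begin{thm}\label{codim}
Let $X$ be a Horikawa variety of dimension $n$.
\begin{enumerate}
\item If $\operatorname{Sing}Y$ has codimension $2$, then $p_g(X)\le n+4$.
\item If $\operatorname{Sing}Y$ has codimension $3$, then
$p_g(X)\le\max\{n+32,\,9n+4\}$.
\end{enumerate}
The first bound is attained for every $n\ge2$ and the second for every
$n\ge3$. In particular $P_3=35$, and $P_n>n+4$ for all $n\ge3$.
\end{thm}

\begin{proof}
For the bounds we may assume that $Y$ is a scroll and $d\ge3$. By \eqref{LP},
for any weights $w_1,\dots,w_N\ge0$, not all zero, some admissible $m$
satisfies
\begin{equation}\label{weights}
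\sum w_im_i<2\sum w_i .
\end{equation}
In (1) only one $a_i$ is positive, say $a_1=d$. Some admissible $m$ has
$m_1\le1$, so $d\ge2d-4$. For $d=4$ the monomial $x_0^{D-1}x_1$ is admissible,
and \eqref{LP} holds.

In (2) let $a_1=a\le a_2=b$ be the positive $a_i$. An admissible $m$ satisfies
$(m_1-2)a+(m_2-2)b\ge-4$. We use \eqref{weights} with $w_i=0$ for $i>2$.

\smallskip\noindent
{\bf Case 1.} $a\le4$. The weights $(0,1)$ give an admissible $m$ with
$m_2\le1$. Hence $(D-1)a+b\ge2a+2b-4$, and $d\le(D-2)a+4\le4D-4=8n+4$.

\smallskip\noindent
{\bf Case 2.} $a>4$. The weights $(1,1)$ give $m_1+m_2\le3$, hence $2a\le b+4$.
The weights $(1,2)$ give an admissible $m$ with $(m_1,m_2)$ at most $(1,2)$,
$(3,1)$ or $(5,0)$. As $a>4$, the first is impossible and each of the others
implies $2b\le3a+4$. Therefore $a\le12$, $b\le20$ and $d\le32$.

\smallskip
For $(a,b)=(12,20)$, condition \eqref{LP} holds with the monomials
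$x_0^{D-5}x_1^5$, $x_0^{D-3}x_2^3$ and the coefficients $\frac15$, $\frac13$.
For $(a,b)=(4,4D-8)$ it holds with $x_0^{D-3}x_1x_2^2$, $x_1^{D-1}x_2$ and the
coefficients $\frac{D-2}{2D-3}$, $\frac1{2D-3}$.
\end{proof}

\begin{example}\label{E8}
The value $35$ is attained by a smooth threefold. Take $(a_1,a_2)=(12,20)$ and
let $B\in|8H-60F|$ be given by
\[
x_0^3x_1^5+x_0^5x_2^3+f_{36}\,x_1^8+f_{100}\,x_2^8=0,
\]
with general binary forms of the indicated degrees. By Bertini's theorem $B$ is
smooth away from the curve $C=\{x_1=x_2=0\}$. At each point of $C$ it has the
analytic equation $x_1^5+x_2^3=0$. So the double cover is singular only along a
curve, where it is locally the product of a disc and a Du Val point of type
$E_8$. Repeatedly blowing up the singular locus gives a crepant resolution. It
is a smooth Horikawa threefold with $p_g=35$ and $K^3=64$, whose canonical
image is the cone $S(0,12,20)$.
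\end{example}

\begin{rem}\label{gap}
The proof of \cite[Theorem 2.7]{BCG} cuts $Y$ by hyperplanes through a singular
point to get a log terminal surface $Y_2$. It then infers from
\cite[Proposition 5.20]{KM} that $\phi^{-1}(Y_2)$ is log terminal. That
proposition, however, concerns the pair formed by $Y_2$ and half the branch
divisor. In Example~\ref{E8}, a general hyperplane through the vertex pulls
back to a smooth surface in $\FF$, and the restriction of $B$ to this surface
contains $3C$. So the pair is not even log canonical.

The bound $n+4$ does hold if $\overline X$ is $\QQ$-factorial. Indeed, $Y$ is
then $\QQ$-factorial, so it is not a singular scroll for which $\FF\to Y$ is
small.
\end{rem}

\section{Upper bounds for the geometric genus}

We first reduce the problem to estimating a determinant. Let $\one$ be the
column vector of ones and let $W=(2,1,\dots,1)\in\ZZ^n$, which has degree $E$.

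\begin{lem}\label{matrix}
Let $X$ be a Horikawa variety with $Y$ singular and $d\ge5$. There are
admissible vectors $m^1,\dots,m^\nu$, with $1\le\nu\le N$, and an invertible
$\nu\times\nu$ submatrix $M$ of $(m^j_i)_{1\le j\le\nu,\,1\le i\le N}$, such
that $(\lambda_1,\dots,\lambda_\nu)=\one^TM^{-1}$ is positive and
$c=\sum\lambda_j>\frac12$. If $\Delta=|\det M|$, then $h=(2c-1)\Delta$ is a
positive integer and
\[
d\le2+2\Delta/h .
\]
\end{lem}

\begin{proof}
The inequalities $\lambda_m\ge0$ and $\sum_m\lambda_mm_i\le1$ define a bounded
polytope. Choose a vertex that maximizes $\sum\lambda_m$, and let the $m^j$ be
the vectors in its support. At this vertex $\nu$ linearly independent
inequalities of the second kind are equalities, and they give $M$. We have
$\det(M-2\,\one\one^T)=(1-2c)\det M$, so $h$ is an integer. Finally
$c(2d-4)\le\sum_{i,j}\lambda_jm^j_ia_i\le d$, which says $d\le2+2/(2c-1)$.
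\end{proof}

We record two facts about determinants. First, let $m^1,\dots,m^N\in\ZZ^n$ have
degree $D$, suppose that $M=(m^j_i)_{j,i\ge1}$ is invertible, and put
$c=\one^TM^{-1}\one$. Subtracting $2W$ from each $m^j$ and adding all the other
columns to the first, we get
\begin{equation}\label{bigdet}
\det(W,m^1,\dots,m^N)=E\det(M-2\,\one\one^T)=E(1-2c)\det M .
\end{equation}
Second, for a complex square matrix with rows $w_j$,
\begin{equation}\label{RT}
|\det(w_1,w_2,\dots)|\le\|w_1\|_{p'}\prod_{j\ge2}\|w_j\|_p
\qquad\Big(1\le p\le2,\ \ \frac1p+\frac1{p'}=1\Big).
\end{equation}
For $p=1$ this follows by expanding the determinant, and for $p=2$ it is
Hadamard's inequality. The other cases follow from these two by the multilinear
Riesz--Thorin theorem \cite[Theorems 4.4.1, 5.1.1]{BL}.

\begin{thm}\label{explicit}
For every $n\ge2$ we have $P_n<n+2+\frac23(2n+2)^{n-1}$.
\end{thm}

\begin{proof}
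We may assume $d\ge5$, and it suffices to show that $\Delta<D^N/3$ in
Lemma~\ref{matrix}. If $\nu<N$, then $\Delta\le D^{N-1}$. So let $\nu=N$ and
put $t_j=m^j_0$ and $r_j=\lambda_j(D-t_j)$. Then $\sum r_j=N$, and hence
\begin{equation}\label{excess}
\sum\lambda_jt_j=cD-N>2 .
\end{equation}
Let $r_1$ be the largest $r_j$, so that $r_1\ge1$. Cramer's rule and \eqref{RT}
with $p=1$ give $\lambda_1\Delta\le\prod_{j\ge2}(D-t_j)$, that is,
$r_1\Delta\le\prod_j(D-t_j)$. On the other hand,
\[
\prod_j\frac D{D-t_j}\ge1+\sum_j\frac{\lambda_jt_j}{r_j}>1+\frac2{r_1}.
\]
Therefore $\Delta<D^N/(r_1+2)\le D^N/3$.
\end{proof}

The next theorem gains a factor of about $\sqrt e$, by using the arithmetic
constraints imposed by $h=1$.

\begin{thm}\label{upper}
For all sufficiently large $n$,
\[
P_n\le\frac23(2n+1)^{n-1}\Big(1-\frac{\log n}{500\,n}\Big).
\]
\end{thm}

\begin{proof}
\textit{Step 1:} We keep the notation of the previous proof. If $\nu<N$,
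$h\ge2$ or $\Delta<D^N/6$, then $\Delta/h\le D^N/6<0.83\,q^N/3$, because
$(D/q)^N<\sqrt e$. So we may assume $\nu=N$, $h=1$ and $\Delta\ge D^N/6$.

Let $M_j$ be the $j$-th row of $M$ and let $k_j$ be its largest entry. Put
$g_j=D-t_j-k_j$ and $\tau_j=t_j/k_j$. Since $\lambda_jk_j\le1$, \eqref{excess}
gives $\sum\tau_j>2$. Renumber the rows so that $\tau_1$ is the largest
$\tau_j$. As $\|M_j\|_2^2\le k_jD$, Hadamard's inequality gives
$\prod(k_j/D)\ge1/36$. Hence
\[
k_j\ge D/36\qquad\text{and}\qquad\sum(D-k_j)<4D .
\]
Write $x_+=\max\{x,0\}$ and set
\[
T=\sum_{j\ge2}t_j,\qquad G=\sum_j(g_j-1)_+,\qquad U=(t_1-2k_1)_+,\qquad
C=T+G+U .
\]
Let $Z$ be the number of rows with $g_j=0$. Two such rows cannot have the same
$t_j$: their difference would be divisible by $k_j\ge2$, and so would
$h=|\det(M-2\,\one\one^T)|$. Thus $Z\le2+\sqrt{2T}\le7+T/10$.

\smallskip
\textit{Step 2:} We attach to each row an exponent $p_j$ and a number
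$\theta_j\le\tau_j$. We take $p_1=p'$, $\theta_1=\min\{\tau_1,2\}$ and, for
$j\ge2$, $p_j=p$, where $p$ and the other $\theta_j$ are as follows.

\smallskip\noindent
{\bf Case 1.} If $\tau_1\le\frac43$ or $g_1\le k_1/2$, let $p=2$ and
$\theta_j=\min\{\tau_j,\frac43\}$.

\noindent
{\bf Case 2.} Otherwise let $p=\frac32$ and $\theta_j=\min\{\tau_j,\frac23\}$.

\smallskip
In both cases $\Theta=\sum\theta_j\ge2$, the largest $\theta_j$ is $\theta_1$,
and $\theta_j\ge\frac23t_j/D$. Hence
\begin{equation}\label{theta}
\prod(1+\theta_j)\ge1+\Theta+\tfrac12\Theta(\Theta-\theta_1)
\ge3+\frac{2T}{3D}\ge3\exp\Big(\frac T{9D}\Big).
\end{equation}
We have $\|M_j\|_{p_j}^{p_j}\le k_j^{p_j}+g_j\min\{g_j,k_j\}^{p_j-1}$. It
follows that
\[
\|M_j\|_{p_j}-k_j\le(2^{1/p_j}-1)g_j\qquad\text{and}\qquad
\|M_j\|_{p_j}-k_j\le\frac{g_j^{p_j}}{p_jk_j^{p_j-1}}.
\]
(For the first inequality use convexity in $g_j$ if $g_j\le k_j$, and concavity
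if $g_j\ge k_j$.) Put $\varepsilon_j=(1+\theta_j)(\|M_j\|_{p_j}-k_j)$. We claim
that $\varepsilon_j\le0.98\,g_j$. If $j=1$ and $g_1\le k_1/2$, this follows
from the second inequality. Otherwise it follows from the first, because
$\frac73(2^{1/2}-1)$, $3(2^{1/3}-1)$ and $\frac53(2^{2/3}-1)$ are all less than
$0.98$. Using the claim when $g_j\ge99$ and the second inequality when
$g_j<99$, we obtain
\[
g_j-\varepsilon_j\ge1+\frac{g_j-1}{100}-O(D^{1-p})
\qquad\text{whenever } g_j\ge1 .
\]

\smallskip
\textit{Step 3:} By definition,
$(1+\theta_j)\|M_j\|_{p_j}=D-(g_j-\varepsilon_j)-(t_j-\theta_jk_j)$. The last
bracket is nonnegative, and it equals $U$ for $j=1$. So \eqref{RT} and
\eqref{theta} give
\[
\log(3\Delta)\le N\log D-\frac{N-Z+G/100+U+T/9}{D}+O(D^{1-p}).
\]
Since $N\log D-N/D=N\log q+O(1/D)$ and $Z\le7+T/10$, we conclude that
\begin{equation}\label{stability}
\log\frac{3\Delta}{q^N}\le-\frac C{100D}+O(D^{1-p}).
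\end{equation}
In Case 2 we have $C\ge g_1-1\ge D/72-1$, and the theorem follows. In Case 1
the error term is $O(1/D)$, and it remains to prove that $C\ge\frac12\log n$.

\smallskip
\textit{Step 4:} Let $e_0,\dots,e_N$ be the standard basis of $\ZZ^n$ and let
$i(j)\ge1$ be a position of the entry $k_j$ in $m^j$. Write
\[
3m^1=q(2e_0+e_{i(1)})+w_1,\qquad m^j=qe_{i(j)}+w_j\quad(j\ge2).
\]
For $j\ge2$ we have $\|w_j\|_1=|2(t_j+g_j)-1|\le3^{t_j+(g_j-1)_+}$. Moreover
$2k_1-t_1<k_1\sum_{j\ge2}\tau_j\le36T$. So $|t_1-2k_1|\le36C$ and $g_1\le C+1$,
whence $\|w_1\|_1=O(C+1)$. By \eqref{bigdet},
\[
\det(W,w_1,\dots,w_N)\equiv\pm3E\pmod q .
\]
The distance from $3E$ to the nearest multiple of $q$ is $N$. Hence, by
\eqref{RT} with $p=1$,
\[
N\le|\det(W,w_1,\dots,w_N)|=O\big((C+1)3^C\big).
\]
This forces $C\ge\frac12\log n$ for large $n$.
\end{proof}

\section{Horikawa varieties of asymptotically maximal genus}

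In this section we prove that the constant $\frac23$ is attained in the limit.
The previous proof suggests looking for a matrix $M$ which is close to
$\Lambda=\operatorname{diag}(q/3,q,\dots,q)$ and has $h=1$. We first check that
such a matrix is enough.

\begin{lem}\label{realize}
For each large $n$, let $m^1,\dots,m^N\in\ZZ^n$ be nonnegative vectors of
degree $D$ with $\det(W,m^1,\dots,m^N)=-E$. Suppose that
$M=(m^j_i)_{j,i\ge1}$ equals $\Lambda+S+A$, where $\sum|A_{ji}|=o(D)$ and $S$
is a $0$--$1$ matrix with zero diagonal and at most one $1$ in each row and
column. Then $P_n\ge(\frac23-o(1))q^N$.
\end{lem}

\begin{proof}
Let $V=(S+A)\Lambda^{-1}$. The absolute values of its entries add up to $o(1)$
along each row, and to $O(1)$ in total. Also $\operatorname{tr}V=o(1)$. The
series for $\operatorname{tr}\log(I+V)$ then gives $\det M=(1+o(1))q^N/3$. The
Neumann series shows that $M^{-1}\one=\Lambda^{-1}(I+V)^{-1}\one$ is positive.
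The same argument applied to $M^T$ shows that $\lambda=\one^TM^{-1}$ is
positive.

Let $c=\sum\lambda_j$. By \eqref{bigdet}, $(2c-1)\det M=1$, so $c>\frac12$. The
vector $a=4(\det M)M^{-1}\one$ is positive and integral. Its entries add up to
$d=4c\det M=2+2\det M$, and $Ma=(2d-4)\one$. So the $m^j$ are admissible for
$a$, and $\lambda$ satisfies \eqref{LP}. Now apply Proposition~\ref{criterion}.
\end{proof}

\begin{thm}\label{asymptotic}
As $n\to\infty$, we have $P_n\sim\frac23(2n+1)^{n-1}$.
\end{thm}

\begin{proof}
By Theorem~\ref{upper}, we need only construct vectors as in
Lemma~\ref{realize}. Most of them will be exponents of monomials $x^qx'$,
arranged in chains. This reduces the determinant to an explicit integer $\Phi$
that depends on a few parameters, and we then adjust $\Phi$ one digit at a time
in base $q$.

We write vectors additively. Thus $x_0,\dots,x_N$ now denotes the standard
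basis of $\ZZ^n$, and $W=z+x_2+\dots+x_N$ with $z=2x_0+x_1$. Throughout, $n$ is
large.

\smallskip
\textit{Step 1: Auxiliary integers.} Put $k=\lfloor\log D\rfloor$, $y=-q$ and
\[
\sigma_L=1+y+\dots+y^{L-2}-(D-2)y^{L-2}.
\]
The nonzero integers $\sigma_L$ ($2\le L\le k$) and $iD-i'$ ($1\le i\le k$,
$|i'|\le k^2$) have $O(k^4)$ prime factors altogether. So there is a prime
$\rho\in[k^5,2k^5]$ dividing none of them. In particular $\rho\nmid D$. We
write $\tO$ for any quantity bounded by a fixed power of $\rho$.

By Dirichlet's approximation theorem, $iD\equiv i'\pmod\rho$ for some
$1\le i\le k$ and $|i'|\le\rho/k$. By the choice of $\rho$, $|i'|>k^2$. As $j$
runs through $\lceil\rho/k\rceil+li$, with $0\le l\le\rho/|i'|$, the residue
$-jD$ goes around $\mathbb R/\rho\ZZ$ in steps of length at most $\rho/k$. So
there are integers
\[
j\in[\rho/k,\,3\rho/k],\qquad\eta\in[11\rho/k,\,12\rho/k],\qquad
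jD\equiv-\eta\pmod\rho .
\]
Define integers $\alpha,r,L,e,J$ by
\begin{gather*}
\alpha=\rho-\eta,\qquad\alpha+\rho r=jD,\\
n-2=(r+1)L+e\quad(0\le e\le r),\qquad J=3j+L-1 .
\end{gather*}
Then $r=O(D/k)$, $k/7\le L\le k$ and $0<J\le10\rho/k$. Both $\alpha$ and $J$
are prime to $\rho$.

\smallskip
\textit{Step 2: The vectors.} Rename the $n-2$ basis vectors $x_2,\dots,x_N$ as
\[
u_l\ \ (0\le l<L),\qquad v_{i,l}\ \ (1\le i\le r,\ 0\le l<L),\qquad
w_i\ \ (1\le i\le e).
\]
Let $\xi_1,\dots,\xi_{e+r}$ be the list $w_1,\dots,w_e,v_{1,0},\dots,v_{r,0}$.
Put $s=\sum_iv_{i,0}$, and let $w_i'=w_i$ for $i\le e$ and $w_i'=u_0$ for
$i>e$. We define the vectors $m^i=R(x_i)$, except $R(u_{L-1})$, as follows:
\begin{align*}
R(x_1)&=\beta z+\textstyle\sum_{l=0}^{L-1}\gamma_lu_l,\\
R(u_l)&=qu_l+u_{l+1}&&(l\le L-3),\\
R(u_{L-2})&=qu_{L-2}+u_{L-1}
+\rho\textstyle\sum_{l=0}^{L-3}c_l(u_l-u_{L-2}),\\
R(v_{i,l})&=qv_{i,l}+v_{i,l+1}&&(l\le L-3),\\
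R(v_{i,L-2})&=(D-2)v_{i,L-2}+v_{i,L-1}+w_i',\\
R(w_i)&=(D-4)w_i+\xi_{i+1}+3u_{L-1},\\
R(v_{i,L-1})&=(D-3)v_{i,L-1}+v_{i+1,0}+2u_{L-1}&&(i\le r-2),\\
R(v_{r-1,L-1})&=(D-3)v_{r-1,L-1}+v_{r,0}+x_0+u_{L-1},\\
R(v_{r,L-1})&=(D-3)v_{r,L-1}+x_0+x_1+u_{L-1}.
\end{align*}
Here $\beta,\gamma_l,c_l$ are integer parameters. The vector
\[
\Psi=\alpha u_0+\rho s+2jR(u_0)+\sum_{l=0}^{L-2}R(u_l)
\]
has degree $JD$, and its class modulo $\rho$ does not depend on the parameters.
We require
\begin{equation}\label{constraints}
\deg R(x_1)=D,\qquad JR(x_1)\equiv\Psi\pmod\rho .
\end{equation}
The congruence says that $\rho\mid\beta$ and prescribes each $\gamma_l$ modulo
$\rho$. Finally, we define $R(u_{L-1})$ by the equation
\begin{equation}\label{last}
3R(x_1)+\sum_{i=2}^NR(x_i)=DW+\frac{\Psi-JR(x_1)}\rho .
\end{equation}
All the $R(x_i)$ are then integral of degree $D$.

\smallskip
\textit{Step 3: The determinant.} Put $b_l=\rho y^l$ for $l\le L-2$, and
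\begin{gather*}
b_{L-1}=\rho y^{L-1}-\rho^2\sum_{l=0}^{L-3}c_l(y^l-y^{L-2}),\qquad
b=\alpha\sigma_L+(r-e)\rho-\sum_{l=0}^{L-1}b_l,\\
\Phi=\beta b+\sum_{l=0}^{L-1}\gamma_lb_l .
\end{gather*}
Note that $\rho\mid\Phi$. Let $\Gamma$ be the quotient of $\ZZ^n$ by $W$ and
all the $R(x_i)$. We claim that $\Gamma$ is cyclic and is killed by
$\Phi/\rho$.

We compute in $\Gamma$. By \eqref{last}, the vector $(\Psi-JR(x_1))/\rho$
vanishes. Hence $\Psi=0$, that is, $\alpha u_0+\rho s=0$. As $\alpha$ and
$\rho$ are coprime, $u_0=\rho\omega$ and $s=-\alpha\omega$ for some
$\omega\in\Gamma$. The relations $R(u_l)$ with $l\le L-2$ give $u_l=b_l\omega$
for all $l$. Let $t=\sum_iv_{i,L-1}+\sum_iw_i$. Summing the relations
$R(v_{i,l})$ over $i$ gives
\[
\sum_iv_{i,l}=-\alpha y^l\omega\quad(l\le L-2),\qquad
t=\big(\alpha(D-2)y^{L-2}-(r-e)\rho\big)\omega .
\]
The relation $W$ now gives $z=b\omega$. Substituting these values in $R(x_1)$
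and in $(\Psi-JR(x_1))/\rho$, we get $\Phi\omega=0$ and $(J\Phi/\rho)\omega=0$.
Therefore $(\Phi/\rho)\omega=0$.

Next we pass to $\Gamma/\langle\omega\rangle$, where $s,t,z$ and the $u_l$
vanish. The sum of all the $R(w_i)$ and $R(v_{i,L-1})$ is $(D-3)t+s+z-\xi_1$
plus a multiple of $u_{L-1}$. So $\xi_1=0$. The relations $R(w_i)$, followed by
the relations $R(v_{i,l})$ in lexicographic order, show in turn that all the
$w_i$ vanish and that $v_{i,l}=0$ for $i\le r-1$. Since $s=0$, we get
$v_{r,0}=0$, and then $v_{r,l}=0$ for all $l$. Finally $R(v_{r-1,L-1})$ gives
$x_0=0$, and $z=0$ gives $x_1=0$. This proves the claim.

Let $\delta=\det(W,R(x_1),\dots,R(x_N))$. It is a multiple of $E$, since all
the rows have degree divisible by $E$. By the claim, $\Phi=\pm\rho E$ implies
$|\delta|=|\Gamma|=E$.

To control the sign, we perform row operations over $\QQ$. By \eqref{last} we
may replace $R(u_{L-1})$ by $(\alpha u_0+\rho s)/\rho$. By the computation
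above we may then replace $R(x_1)$ by $(\Phi/\rho)u_0$. After taking out the
factor $\Phi/\rho$, we may replace $R(u_l)$ by $u_{l+1}$ for $l\le L-2$. No
parameter appears in the resulting matrix. So $\delta$ is $\Phi$ times a number
that does not depend on the parameters. Consequently, if both values
$\Phi=\pm\rho E$ can be attained, one of them gives $\delta=-E$.

\smallskip
\textit{Step 4: A first choice of parameters.} Fix
$\Phi_0\in\{\rho E,-\rho E\}$. For $\beta$ a multiple of $\rho$, take
\[
c_l=\rho^8,\qquad\gamma_l=D/\rho^2+O(\rho)\quad(1\le l\le L-2),\qquad
\gamma_{L-1}=\beta\eta/\rho+O(\rho),
\]
with the $\gamma_l$ in their prescribed classes. Determine $\gamma_0$ by
$\deg R(x_1)=D$. It lies in its prescribed class because $\deg\Psi=JD$. We have
$D/\rho^2\le\gamma_0\le2D/\rho^2$ for all $\beta$ in an interval of length
$D/(4\rho^2)$, and we keep $\beta$ in this interval. Then $\beta=D/3-O(D/k)$.

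Modulo $D$ we have $y\equiv1$, $b_l\equiv\rho$, $\sigma_L\equiv L+1$ and
$\alpha\equiv-\rho r$. Hence $b\equiv-\rho(E-3)$ and $\Phi\equiv\beta\rho E$.
So $\Phi\equiv\Phi_0\pmod D$ when $\beta$ is odd. Modulo $\rho$ we have
\[
\Phi/\rho\equiv(\beta/\rho)\,\alpha\sigma_L+\sum\gamma_ly^l,
\]
where $\alpha\sigma_L$ is a unit and the class of the sum is fixed. Thus
$\Phi\equiv\Phi_0\pmod{\rho^2D}$ for all $\beta$ in a suitable class modulo
$2\rho^2$.

Let $\mu=\beta-\gamma_{L-1}$. As $\beta$ runs through this class inside our
interval, $\rho^3\mu$ moves in steps of size $\tO$ through a range longer than
$q$. So we can fix $\beta$ in such a way that
\begin{equation}\label{approx}
\rho^3\mu=\kappa q+q/\rho^4+\tO
\end{equation}
for an integer $\kappa$ with $0\le\kappa\le\rho^3$. Finally,
$b_{L-1}=\rho y^{L-1}+\tO q^{L-2}$ and $b=-\eta y^{L-1}+\tO q^{L-2}$. The
leading terms of $\beta b$ and $\gamma_{L-1}b_{L-1}$ therefore cancel, and the
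integer
\[
\Omega=(\Phi-\Phi_0)/(\rho^2D)
\]
has size $\tO q^{L-2}$.

\smallskip
\textit{Step 5: Reducing $\Omega$ to zero.} We use the following moves and
their inverses.
\begin{itemize}
\item[$\mathrm I_l$:] for $0\le l\le L-2$, add $\rho(u_{l+1}-u_l)$ to $R(x_1)$.
\item[$\mathrm{II}_l$:] for $0\le l\le L-3$, add $\rho^4(u_{l+1}-u_l)$ to
$R(u_{L-2})$, and then apply $\mathrm I_{l+1}$ exactly $\kappa$ times.
\end{itemize}
After each move, $R(u_{L-1})$ is redefined by \eqref{last}. The moves preserve
\eqref{constraints}. They also keep $\Omega$ integral, since $\rho D$ divides
every $b_{l+1}-b_l$.

As long as the $c_l$ and $\gamma_{L-1}$ have changed by only $\tO$, the moves
act as follows. The move $\mathrm I_l$ changes $\Omega$ by
$(b_{l+1}-b_l)/(\rho D)$. This equals $-y^l$ for $l\le L-3$, and
$-y^l(1+\tO/q)$ for $l=L-2$. The first half of $\mathrm{II}_l$ adds
$\rho^5Dy^l$ to $b_{L-1}$ and subtracts the same amount from $b$, so it changes
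$\Omega$ by $-\rho^3\mu y^l$. By \eqref{approx}, the whole move
$\mathrm{II}_l$ changes $\Omega$ by
\[
-y^l\big(\rho^3\mu-\kappa q+\tO\big)=-y^l\big(q/\rho^4+\tO\big).
\]
Thus the moves
$\mathrm I_{L-2},\mathrm{II}_{L-3},\mathrm I_{L-3},\dots,\mathrm{II}_0,\mathrm I_0$
have, up to factors $1+o(1)$, the sizes
\[
q^{L-2},\quad q^{L-2}/\rho^4,\quad q^{L-3},\quad\dots,\quad q/\rho^4,\quad1,
\]
and the last size is exact. In this order, apply each move or its inverse until
$|\Omega|$ is less than the listed size. We end with $\Omega=0$, that is,
$\Phi=\Phi_0$.

The first stage takes $\tO$ moves, each stage of type $\mathrm{II}$ takes
$O(\rho^4)$, and each other stage takes $O(q/\rho^4)$. So each $c_l$ changes by
$O(\rho^7)$ and $\gamma_{L-1}$ changes by $\tO$, as we assumed. Every other
$\gamma_l$ changes by $O(D/\rho^3)$. In particular all the parameters stay
positive.

\smallskip
\textit{Step 6: The remaining hypotheses of Lemma~\ref{realize}.} All the
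vectors other than $R(u_{L-1})$ are now nonnegative. We read off the
coefficients of $R(u_{L-1})$ from \eqref{last}.
\begin{itemize}
\item The coefficient of $v_{i,l}$ is $0$ for $1\le l\le L-3$. Those of the
other $v_{i,l}$ and of the $w_i$ lie between $1$ and $3$.
\item The vectors $x_0,x_1$ appear through $(D-1-(3+J/\rho)\beta)z$. This
coefficient is $O(D/k)$, and it is at least
$\gamma_{L-1}-1-J\beta/\rho=(\eta-J)\beta/\rho+\tO>0$.
\item For $l\le L-2$ the coefficient of $u_l$ is $D/\rho+O(D/\rho^2)$, plus the
further term $2jq/\rho-r+e$ when $l=0$. This term is nonnegative and $O(D/k)$.
\end{itemize}
So these coefficients are nonnegative and their sum is $O(D/k)$. The remaining
coefficient, that of $u_{L-1}$, is therefore $D-O(D/k)$.

Let $S$ record the entries $1$ of the rows $R(u_l)$ and $R(v_{i,l})$ with
$l\le L-3$. Each of the three rows $R(x_1)$, $R(u_{L-2})$ and $R(u_{L-1})$ of
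$M$ is within $O(D/k)$ of the corresponding row of $\Lambda$ in the
$\ell^1$-norm. Each of the $O(r)$ rows not yet mentioned is within $O(1)$. So
$\sum|A_{ji}|=O(D/k)=o(D)$. By Step 3, one of the two choices of $\Phi_0$ gives
$\delta=-E$, and Lemma~\ref{realize} applies.
\end{proof}

\section{Hyperelliptic subcanonical polarized varieties}

Let $X$ have canonical singularities and let $A$ be an ample, base-point-free
line bundle on $X$. Following \cite{Fujita} and \cite[Section 5]{BCG}, we call
$(X,A)$ \emph{hyperelliptic} if $|A|$ maps $X$ with degree $2$ onto a variety
$Y$ of minimal degree, and \emph{$s$-subcanonical} if
$\omega_X\cong A^{\otimes s}$. Part of \cite[Theorem 5.4]{BCG} asserts that
$h^0(A)\le n+4$ for such a pair when $Y$ is singular. This is already
contradicted by the Fano threefold $H_{47}$ of \cite[Theorem 1.5]{PCS}, which
has $Y=S(0,8,12)$ and $h^0(-K_X)=23$. Our arguments give the following
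replacement.

\begin{thm}
Let $(X,A)$ be a hyperelliptic, $s$-subcanonical polarized variety of dimension
$n\ge2$ with canonical singularities, and suppose that $Y$ is singular. Then
\[
h^0(A)\le n+\max\Big\{4,\ 2+\frac{2\,(2n+2s)^{n-1}}{\max\{s+2,1\}}\Big\}.
\]
If $n=3$ and $s\ge0$, the optimal bound is $\max\{35,\,8s+23\}$. In particular,
it is $35$ for Calabi--Yau threefolds.
\end{thm}

\begin{proof}
We have $h^0(A)=n+d$ with $d=\deg Y$, and we may assume $d\ge5$. Put now
$D=2n+2s$. The proof of Proposition~\ref{criterion} gives a divisor $B$ in
$|2sH-2K_\FF|=|DH-(2d-4)F|$ with $(\FF,\frac12B)$ klt. So $D>0$, and both
\eqref{LP} and Lemma~\ref{matrix} hold with this value of $D$. We always have
$\Delta\le D^\nu$, which suffices if $s\le-1$ or $\nu<N$. Otherwise
\eqref{excess} becomes $\sum\lambda_jt_j>s+1$, and the proof of
Theorem~\ref{explicit} gives $\Delta<D^N/(s+2)$.

If $n=3$ and $s\ge0$, then $D\ge6$. The proof of Theorem~\ref{codim} gives
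$d\le\max\{32,4D-4\}$, and it exhibits scrolls of both degrees that satisfy
\eqref{LP}. For either scroll, let $\pi\colon X'\to\FF$ be the double cover
branched along a general $B$. Then $X'$ has canonical singularities,
$K_{X'}=s\pi^*H$, and
\[
H^0(\pi^*H)=H^0(H)\oplus H^0\big(K_\FF+(1-s)H\big)=H^0(H).
\]
The Stein factorization of $X'\to Y$, polarized by the pullback of $\OO_Y(1)$,
is therefore hyperelliptic and $s$-subcanonical, with canonical singularities
and $h^0(A)=3+d$.
\end{proof}

\end{document}
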